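\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\coeff}{\operatorname{coeff}}
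\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\rup}[1]{\lceil{#1}\rceil}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\newcommand{\simq}{\sim_{\q}}

\begin{document}

\title{Kodaira vanishing for log-pluricanonical sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a vanishing theorem for the log-pluricanonical sheaves of stable pairs whose coefficients are standard or close to 1. In each cohomological degree the bound on the coefficients is optimal and independent of the dimension.
\end{abstract}

\maketitle

Let $(X,\Delta)$ be a {\it stable pair,} that is, a projective, semi-log-canonical (slc) pair such that $K_X+\Delta$ is an ample ${\mathbb R}$-divisor. In moduli theory one would like to know that
$$
H^i\bigl(X,\omega_X^{[m]}(\rdown{m\Delta})\bigr)=0\qtq{for} i>0,\ m\geq 2.
$$
Rounding down destroys positivity. The divisor $mK_X+\rdown{m\Delta}$ need not be $\q$-Cartier, it can be negative on curves, and in general the Kodaira-type theorems do not apply to it.

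Koll\'ar proved the vanishing for normal $X$ when the coefficients of $\Delta$ are {\it standard,} that is, in $\{\frac12,\frac23,\frac34,\dots,1\}$ \cite[Prop.35]{k-lpg}. He gave counterexamples, of growing dimension, with coefficients arbitrarily close to 1, and he raised the possibility that vanishing holds once the coefficients are close enough to 1 in terms of the dimension \cite[after Cor.3]{k-lpg}.

We show that this is so for all stable pairs, normal or not. In fact the dimension is irrelevant. Whether $H^1,\dots,H^k$ vanish is decided by the log Calabi--Yau pairs of dimension $\leq k$. We work over $\cc$.

\begin{defn}\label{gap.defn}
For an integer $r\geq 2$ set
$$
\T_r:=\bigl\{\tfrac12,\tfrac23,\tfrac34,\dots\bigr\}\cup\bigl[1-\tfrac1r,1\bigr].
$$
With $r$ fixed, the numbers in $[1-\frac1r,1)$ are called {\it high.} Consider the following condition.
\begin{enumerate}
\item[$(G_{k,r})$] If $(F,\Gamma)$ is a projective lc pair, $\dim F\leq k$, $K_F+\Gamma\simq 0$ and $\coeff\Gamma\subset\T_r$, then no coefficient of $\Gamma$ is high.
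\end{enumerate}
Clearly $(G_{k,r})$ implies $(G_{k,r+1})$. For $k\geq 1$ let $r_k$ be the smallest $r$ for which $(G_{k,r})$ holds.
\end{defn}

These numbers are finite by the ACC theorem of \cite{hmx}. We have $r_1=7$, $r_2\geq 43$ and $r_3\geq 1807$; see Paragraph~\ref{rk.say} and Example~\ref{sylv.exmp}.

\begin{thm}\label{main.thm}
For integers $k\geq 1$ and $r\geq 2$ the following are equivalent.
\begin{enumerate}
\item $r\geq r_k$.
\item For every stable pair $(X,\Delta)$, of any dimension, with $\coeff\Delta\subset\T_r$,
$$
H^i\bigl(X,\omega_X^{[m]}(\rdown{m\Delta})\bigr)=0\qtq{for} 1\leq i\leq k\qtq{and} m\geq 2.
$$
\end{enumerate}
\end{thm}

For example, $H^1$ vanishes whenever the non-standard coefficients are at least $\frac67$, and $\frac67$ cannot be lowered.

Section~\ref{sec.cons} contains the applications to families and an outline of the argument. The numbers $r_k$ are discussed in Section~\ref{sec.coeff}. In Sections~\ref{sec.contr}--\ref{sec.lower} we follow the low degree cohomology through a minimal model program. The passage to slc pairs is made in Section~\ref{sec.proof}, and the examples of Section~\ref{sec.exmp} prove that (2) implies (1).

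\section{Consequences and variants}\label{sec.cons}

The case $k=\dim X$ gives the statement suggested in \cite{k-lpg}.

\begin{cor}\label{dim.cor}
Let $(X,\Delta)$ be a stable pair of dimension $n$ whose non-standard coefficients are at least $1-\frac1{r_n}$. Then $\omega_X^{[m]}(\rdown{m\Delta})$ has no higher cohomology for $m\geq 2$. In particular, these log-plurigenera equal the values of the Hilbert function. \qed
\end{cor}

We prove the following more general form of (1) $\Rightarrow$ (2).

\begin{thm}\label{E.thm}
Assume that $r\geq r_k$. Let $(X,\Delta)$ be a stable pair with $\coeff\Delta\subset\T_r$ and $E\leq\rdown{\Delta}$ a reduced divisor. Then
$$
H^i\bigl(X,\omega_X^{[m]}(\rdown{m\Delta}-E)\bigr)=0\qtq{for} 1\leq i\leq k\qtq{and} m\geq 2.
$$
\end{thm}

The divisor $E$ is needed in families. We use the conventions of \cite[Sec.2]{k-lpg}. Thus the boundary is given as $\Delta=\sum a_jD_j$, where the $D_j$ are relative Mumford divisors, and $\rdown{m\Delta}$ means $\sum\rdown{ma_j}D_j$, also after a base change. Divisors with coefficient $\frac12$ may come together in a fiber to form a divisor $E$ with coefficient 1. For odd $m$ the sheaf on that fiber is then the one in Theorem~\ref{E.thm}.

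\begin{thm}\label{fam.thm}
Let $S$ be a reduced scheme of finite type, $f:(X,\Delta)\to S$ a stable morphism and $m\geq 2$. Assume that $\coeff\Delta\subset\T_r$ for some $r\geq 7$. Then
\begin{enumerate}
\item $\omega_{X/S}^{[m]}(\rdown{m\Delta})$ is flat over $S$ and compatible with base change,
\item its direct image is a vector bundle, compatible with base change, and
\item $R^if_*\omega_{X/S}^{[m]}(\rdown{m\Delta})=0$ for every $i\geq 1$ such that $r\geq r_i$.
\end{enumerate}
\end{thm}

If the generic fibers are normal, then (1) is known for coefficients $\geq\frac12$ and (2--3) for standard coefficients \cite[Thm.1 and Cor.3]{k-lpg}. Families of non-normal surfaces are studied in \cite{k-lpg2}. Theorem~\ref{fam.thm} makes no normality assumption, so it also answers the base change part of \cite[Ques.8]{k-lpg} for these coefficients and $m\geq 2$. We do not treat non-standard coefficients below $\frac67$, nor (1) over non-reduced bases. Whenever (1) holds over a Noetherian base, (2--3) follow from Theorem~\ref{E.thm}.

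Theorem~\ref{main.thm} identifies the optimal bounds, but we compute them only for $k=1$.

\begin{ques}
Is $r_1,r_2,r_3,\dots$ the tail $7,43,1807,\dots$ of Sylvester's sequence?
\end{ques}

This is a form of the gap problem of \cite{k-surf}, where the 2-dimensional case is studied.

\begin{say}[Method of proof]\label{method.say}
Suppose that $(X,\Delta)$ is klt and $\q$-factorial, and set $B:=mK_X+\rdown{m\Delta}$. We lower the coefficients of $\Delta$ along a segment $\Delta_t$, keeping $B$ fixed, until $B-K_X-(m-1)(K_X+\Delta_t)$ is a boundary. A minimal model program keeps $K_X+\Delta_t$ nef. This is the wall crossing of \cite{abip,mz}. On the last model either the usual vanishing theorems apply, or there is a Mori fibration with fibers of dimension $>k$.

The steps of the program can change the cohomology of $B$. The main point is that they do not change it in degrees $\leq k$. At a wall, $-B$ is numerically equivalent to $m\Delta_t-\rdown{m\Delta}$, and condition $(G_{k,r})$ makes this divisor klt in codimension $k+1$. Duality then turns codimension into cohomological degree. The use of duality is modeled on \cite{k-dep}, and the resulting invariance is reminiscent of the quantization theorem of \cite{tel}.

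Flips of slc pairs need not exist. We therefore filter the sheaf by the lc centers, and show that each graded piece is a direct summand of a sheaf coming from a source of the center, in the sense of \cite[Sec.4.5]{sing}. Each source gets its own program, and these programs never have to be glued.
\end{say}

\section{Comments on coefficients close to 1}\label{sec.coeff}

\begin{say}[The numbers $r_k$]\label{rk.say}
Suppose that $(G_{k,r})$ fails for every $r$, and choose a counterexample for each. For any $\epsilon>0$ only finitely many of the occurring coefficients are below $1-\epsilon$. So the coefficients form an infinite set satisfying the descending chain condition. By \cite[Thm.1.5]{hmx}, only finitely many elements of such a set appear in numerically trivial lc pairs of bounded dimension. This contradiction shows that $r_k$ is finite.

The weights $\frac12,\frac23,\frac56$ on $\p^1$ show that $r_1\geq 7$. A counterexample to $(G_{1,7})$ would be a $\p^1$ with one weight in $[\frac67,1)$, the others adding up to a number in $(1,\frac87]$. No sum of elements of $\T_7$ lies in this interval. Thus $r_1=7$, and $r_k\geq 7$ for every $k$.
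\end{say}

\begin{lem}\label{diff.lem}
Let $(X,E+\Delta)$ be an lc pair with $\coeff\Delta\subset\T_r$, where $E$ is a prime divisor with normalization $E^n$. Then $\coeff\diff_{E^n}\Delta\subset\T_r$.

Let $P\subset E^n$ be a prime divisor lying over a component of $\Delta$ with coefficient $a<1$. If $a>\frac12$, or if the pair is dlt, then $P$ has coefficient $1-\frac{1-a}{q}$ for some integer $q\geq 1$.
\end{lem}

Proof. We use the formula for the different \cite[3.45]{sing}. If $(X,E)$ is not plt at the generic point of $P$, then the coefficient is 1 and $\Delta$ does not pass through $P$. Otherwise the coefficient is $1-\frac1q+\frac1q\sum k_ja_j\leq 1$. Here the sum runs over the components of $\Delta$ through $P$, and the $k_j$ are positive integers. Since $a_j\geq\frac12$, the sum is $0$, a single $a_j$, or $\frac12+\frac12$. In the last case $P$ lies over an lc center contained in a divisor with coefficient $\frac12$, so the pair is not dlt. \qed

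\medskip

Let $\Delta^{\sharp}$ denote the divisor obtained from $\Delta$ by raising every high coefficient to 1. The next proof is the usual passage from global to local ACC, as in \cite{hmx}.

\begin{lem}\label{gap.lem}
Assume that $r\geq r_k$. Let $(X,\Delta)$ be a $\q$-factorial lc pair with $\coeff\Delta\subset\T_r\cap\q$. Then $(X,\Delta^{\sharp})$ is lc outside a closed subset of codimension $\geq k+2$.
\end{lem}

Proof. Set $D:=\Delta^{\sharp}-\Delta$ and let $s\leq 1$ be the largest number such that $(X,\Delta+sD)$ is lc in codimension $k+1$. Suppose that $s<1$. Then $s$ is rational, the components of $D$ have high coefficients in $\Delta+sD$, and $\supp D$ contains an lc center of codimension $\leq k+1$. Take a maximal such center, cut by general hyperplanes and shrink $X$. We reach the case when $\dim X\leq k+1$, $D$ is $\q$-Cartier, $(X,\Delta+sD)$ is lc, and the only lc center in $\supp D$ is a closed point $x$.

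Let $g:Y\to X$ be a $\q$-factorial dlt modification and write $g^*D=D_Y+F$, where $D_Y$ is the birational transform. Then $g(F)\subset\{x\}$. Also $F\neq 0$, since $D_Y$ contains no lc center. By the negativity lemma $F$ is negative on some curve in $F$, so some component $E$ of $F$ meets $D_Y$. By adjunction and Lemma~\ref{diff.lem}, $E$ with its different violates $(G_{k,r})$. \qed

\section{Cohomology and extremal contractions}\label{sec.contr}

\begin{say}[Vanishing and duality]\label{van.say}
Let $(X,\Gamma)$ be a quasi-projective klt pair, $g:X\to Z$ a projective surjection and $B$ a $\q$-Cartier $\z$-divisor. Write $B\simq K_X+\Gamma+L$. We use the following known results.

(\ref{van.say}.1) If $L$ is $g$-nef and $g$-big, then $R^ig_*\o_X(B)=0$ for $i>0$ \cite[1-2-5]{kmm}.

(\ref{van.say}.2) If $L$ is $g$-semiample, then the $R^ig_*\o_X(B)$ are torsion free and
$$
Rg_*\o_X(B)\cong\textstyle{\bigoplus_i}R^ig_*\o_X(B)[-i].
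$$
If $Z$ is projective and $L$ is the pull-back of an ample $\q$-divisor, then the $R^ig_*\o_X(B)$ have no higher cohomology. These are the theorems of \cite{k-hdi}; a log resolution and a cyclic cover reduce them to the case of the canonical sheaf of a smooth variety.

(\ref{van.say}.3) The sheaf $\o_X(B)$ is Cohen--Macaulay \cite[5.25]{km}. Let $g$ be birational and $z\in Z$ a point of codimension $c$. After localizing at $z$, the group $H^i_{g^{-1}(z)}\bigl(X,\o_X(B)\bigr)$ is the Matlis dual of $R^{c-i}g_*\o_X(K_X-B)_z$; cf.\ \cite[10.44]{sing}.
\end{say}

The next result is a vanishing theorem for a relatively {\it negative} divisor.

\begin{prop}\label{window.prop}
Let $X,X^+$ be $\q$-factorial klt varieties and $\phi:X\to Z$, $\phi^+:X^+\to Z$ projective, birational morphisms to a normal variety. Assume that either both are small or $X^+=Z$. Let $B$ be a $\z$-divisor and $\Theta$ an effective $\q$-divisor on $X$. Denote their transforms by $B_Z,B^+$ and $\Theta^+$. Assume that
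\begin{enumerate}
\item $-B$ is $\phi$-ample and $B+\Theta\sim_{\q,Z}0$,
\item $\phi_*\o_X(B)=\o_Z(B_Z)$ and $R^j\phi^+_*\o_{X^+}(B^+)=0$ for $j>0$, and
\item $(X^+,\Theta^+)$ is klt outside a closed subset $N$ of codimension $\geq k+2$.
\end{enumerate}
Then $R^i\phi_*\o_X(B)=0$ for $1\leq i\leq k$.
\end{prop}

Proof. Let $i\geq 1$ be the smallest index with $R^i\phi_*\o_X(B)\neq 0$ and suppose that $i\leq k$. Localize at a generic point $z$ of the support of this sheaf, and let $c$ be the codimension of $z$. The fiber over $z$ has dimension $\leq c-1$, so $i\leq c-1$. The Leray spectral sequence with supports gives an exact sequence
$$
H^i_{\phi^{-1}(z)}\bigl(\o_X(B)\bigr)\to R^i\phi_*\o_X(B)_z\to
H^{i+1}_z\bigl(\o_Z(B_Z)\bigr)\stackrel{\alpha}{\to}H^{i+1}_{\phi^{-1}(z)}\bigl(\o_X(B)\bigr).
$$
The first group is dual to $R^{c-i}\phi_*\o_X(K_X-B)_z$, which is 0 by (\ref{van.say}.1). So we get a contradiction once we show that $\alpha$ is injective.

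Take a common log resolution $p:Y\to X$, $p^+:Y\to X^+$. The divisors $B+\Theta$ and $B^++\Theta^+$ have the same pull-back $M$, and $M\sim_{\q,Z}0$. Set
$$
\cJ:=p^+_*\o_Y\bigl(K_Y+\rup{-M}\bigr)\subset\o_{X^+}(K_{X^+}-B^+).
$$
The inclusion is an equality outside $N$. Indeed, if $\ddiv h+K_{X^+}-B^+\geq 0$, then pulling back gives that $\ddiv h+(p^+)^*(K_{X^+}+\Theta^+)-M\geq 0$. Over the klt locus all coefficients of $\ddiv h+K_Y-M$ are therefore $>-1$.

Applying (\ref{van.say}.1) to $p^+$ and to $\phi^+\circ p^+$ shows that $R^j\phi^+_*\cJ=0$ for $j>0$. The fiber of $N$ over $z$ has dimension $\leq c-k-2$. Hence
$$
R^j\phi^+_*\o_{X^+}(K_{X^+}-B^+)_z=0\qtq{for} j\geq\max\{1,c-k-1\}.
\eqno{(\ref{window.prop}.4)}
$$

Assume first that $i<c-1$. By (2), the source of $\alpha$ equals the $(i+1)$st cohomology of $\o_{X^+}(B^+)$ with supports in the fiber over $z$. This is 0 by (\ref{van.say}.3) and (\ref{window.prop}.4).

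If $i=c-1$, then $\alpha$ is dual to the inclusion
$$
\phi_*\o_X(K_X-B)\subset\o_Z(K_Z-B_Z)=\phi^+_*\o_{X^+}(K_{X^+}-B^+).
$$
Since $\Theta$ is effective, the left hand side contains $(\phi\circ p)_*\o_Y(K_Y+\rup{-M})=\phi^+_*\cJ$. Now $c\leq k+1$, so $z\notin\phi^+(N)$, and $\phi^+_*\cJ$ equals the right hand side at $z$. Thus $\alpha$ is an isomorphism. \qed

\section{Lowering the coefficients}\label{sec.lower}

In this section and the next we fix $k\geq 1$, $r\geq r_k$ and $m\geq 2$. The main technical result is the following.

\begin{prop}\label{dlt.prop}
Let $(T,\Delta)$ be a $\q$-factorial dlt pair with $\coeff\Delta\subset\T_r\cap\q$. Let $\pi:T\to W$ be a projective morphism to a quasi-projective variety such that $\pi_*\o_T=\o_W$ and $K_T+\Delta\simq\pi^*H$. Set
$$
\Theta:=\{m\Delta\}+\rdown{\Delta}\qtq{and}B:=m(K_T+\Delta)-\Theta,
$$
and assume that no component of $\Theta$ dominates $W$. Then
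\begin{enumerate}
\item $R^i\pi_*\o_T(B)$ is torsion free for $i\leq k$, and
\item if $W$ is projective and $H$ is ample, then $H^i\bigl(W,\pi_*\o_T(B)\bigr)=0$ for $1\leq i\leq k$.
\end{enumerate}
\end{prop}

\begin{say}[Results from the minimal model program]\label{mmp.say}
All divisors here are $\q$-divisors.

(\ref{mmp.say}.1) Let $(X,\Gamma)$ be a $\q$-factorial klt pair, projective over $Z$. Let $D$ be an effective divisor such that $(X,\Gamma+D)$ is lc and $K_X+\Gamma+D\sim_{\q,Z}0$. Then there is a $(K_X+\Gamma)$-MMP over $Z$ that ends with a Mori fibration or with a model on which $K+\Gamma$ is semiample over $Z$; see \cite[Thm.1.1]{bir} or \cite[Thm.1.6]{hx}.

(\ref{mmp.say}.2) Let $(X,\Gamma)$ be a projective klt pair and $g:X\to Z$ a morphism with $g_*\o_X=\o_Z$ and $K_X+\Gamma\simq g^*H$. Then $H\simq K_Z+\Gamma_Z$ for some klt pair $(Z,\Gamma_Z)$ \cite[Thm.4.1]{amb}.

(\ref{mmp.say}.3) Let $(Z,A+\Gamma_1)$ and $(Z,A+\Gamma_2)$ be projective klt pairs, where $A,\Gamma_1,\Gamma_2$ are effective and $A$ is ample. Then the bigraded section ring of the two divisors $K_Z+A+\Gamma_i$ is finitely generated \cite[Cor.1.1.9]{bchm}.
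\end{say}

\begin{say}[The segment of boundaries]\label{path.say}
Write $\Delta=\sum a_jD_j$ and $B=mK_T+\sum b_jD_j$. Thus $b_j=\rdown{ma_j}$ if $a_j<1$, and $b_j=m-1$ if $a_j=1$. Call $D_j$ {\it deficient} if $b_j<(m-1)a_j$. For every integer $q\geq 1$ we have
$$
\bigl\lfloor m\bigl(1-\tfrac1q\bigr)\bigr\rfloor\geq(m-1)\bigl(1-\tfrac1q\bigr).
$$
So the coefficient of a deficient component is not standard, hence it is high. The case $q=r$ then shows that $\frac{b_j}{m-1}\geq 1-\frac1r$. Set
$$
a'_j:=\begin{cases}
\frac{b_j}{m-1}&\mbox{if $D_j$ is deficient,}\\
1-\frac1{mr}&\mbox{if $a_j=1$,}\\
a_j&\mbox{otherwise,}
\end{cases}
$$
and $D:=\sum(a_j-a'_j)D_j$. Finally, put $\Delta_t:=\Delta-tD$ and $\Theta_t:=\Theta-mtD$. The coefficients of $D$ are at most $\frac17$, so $(T,\Delta_t)$ is a klt pair for $0<t\leq 3$.

Write $\Delta_t-\Theta_t=P_t-Q_t$, where $P_t,Q_t$ are effective and have no common components. Then
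$$
B=m(K_T+\Delta_t)-\Theta_t=K_T+P_t-Q_t+(m-1)(K_T+\Delta_t).
\eqno{(\ref{path.say}.1)}
$$
The coefficient of $D_j$ in $\Delta_t-\Theta_t$ is $b_j-(m-1)\coeff_{D_j}\Delta_t$. Checking the three cases, we obtain the following for $0\leq t\leq 1$.
\begin{enumerate}\setcounter{enumi}{1}
\item $\coeff\Delta_t\subset\T_r$. If $t>0$, the components of $D$ have high coefficients in $\Delta_t$.
\item $\Theta_t$ has coefficients in $[0,1]$ and $\supp D\subset\supp\Theta_t$. In particular, $D$ does not dominate $W$.
\item $P_t\leq\Delta_1$ and $Q_1=0$.
\item $\Theta_t+\epsilon Q_t\leq\Delta_t^{\sharp}$ for $0<\epsilon\ll 1$.
\end{enumerate}
For (5), note that a deficient component has coefficient $<1$ in $\Theta_t$ and 1 in $\Delta_t^{\sharp}$. Along the other components $Q_t=0$ and $\Theta_t\leq\Delta_t$.

We denote the transforms of these divisors on other models by the same letters. For rational $t\in[0,1]$, an extremal contraction $\phi:X\to Z$ is said to have {\it level} $t$ if $K_X+\Delta_t\sim_{\q,Z}0$ and $D$ is $\phi$-ample. Such a step is $(K+\Delta_s)$-nonpositive for $s\geq t$. Hence, if $X$ is obtained from $T$ by flips and divisorial contractions of levels $\leq t$, then $X$ is $\q$-factorial, $(X,\Delta_t)$ is lc, and $(X,\Delta_s)$ is klt for all positive $s\in[t,3]$.
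\end{say}

\begin{lem}\label{step.lem}
Let $X$ be obtained from $T$ by steps of levels $\leq t$, and let $\phi:X\to Z$ be an extremal contraction of level $t$.
\begin{enumerate}
\item Assume that $\phi$ is birational. Let $\phi^+:X^+\to Z$ be its flip, or $X^+=Z$ if $\phi$ is divisorial. Then $\o_X(B)$ and $\o_{X^+}(B)$ both have direct image $\o_Z(B)$, and their higher direct images vanish in degrees $1,\dots,k$.
\item If $\phi$ is a Mori fibration, $t>0$ and $X$ is projective, then $H^i\bigl(X,\o_X(B)\bigr)=0$ for $i\leq k$.
\end{enumerate}
\end{lem}

Proof. We start with (1). On $X^+$ the divisor $K+\Delta_1\sim_{\q,Z}-(1-t)D$ is nef over $Z$. So all higher direct images of $\o_{X^+}(B)$ vanish by (\ref{path.say}.1), (\ref{path.say}.4) and (\ref{van.say}.1).

The claim about $\phi_*\o_X(B)$ is clear if $\phi$ is small. If $\phi$ contracts a divisor $E$, then $\phi(E)\subset\supp\phi_*D$, since $D$ is effective and $\phi$-ample. Let $h$ be a local section of $\o_Z(B)$. Then
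$$
\ddiv h+B=\phi^*G-\Theta_t\qtq{where}G:=\ddiv h+\phi_*(B+\Theta_t)\geq\phi_*\Theta_t.
$$
By (\ref{path.say}.3), $E$ has positive coefficient in $\phi^*G$, hence coefficient $>-1$ in the $\z$-divisor $\ddiv h+B$. Thus $h$ is a section of $\o_X(B)$.

For the higher direct images of $\o_X(B)$, let $C$ be a curve contracted by $\phi$. Over $Z$ we have
$$
B\simq-\Theta_t\simq K_X+P_t-Q_t.
$$
If $(B\cdot C)\geq 0$, then $B-(K_X+\Delta_1)$ is $\phi$-nef. If $(Q_t\cdot C)\leq 0$, then $B-(K_X+P_t)$ is $\phi$-nef. In both cases (\ref{van.say}.1) applies. In the remaining case $\Theta_t$ and $Q_t$ are $\phi$-ample. For small rational $\epsilon>0$ set
$$
\Theta':=\lambda(\Theta_t+\epsilon Q_t)\qtq{where}
\lambda:=\frac{(\Theta_t\cdot C)}{\bigl((\Theta_t+\epsilon Q_t)\cdot C\bigr)}<1.
$$
Then $B+\Theta'$ is trivial on $C$, hence $\q$-linearly trivial over $Z$. By (\ref{path.say}.5), $\Theta'\leq\lambda\Delta_t^{\sharp}$. The variety $X^+$ is klt, and $(X^+,\Delta_t^{\sharp})$ is lc in codimension $k+1$ by Lemma~\ref{gap.lem}. So $(X^+,\Theta')$ is klt in codimension $k+1$, and Proposition~\ref{window.prop} completes the proof of (1).

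In case (2), $D$ meets a general fiber of $\phi$. By (\ref{path.say}.2) and $(G_{k,r})$, this fiber has dimension $>k$. Also, $-B\sim_{\q,Z}\Theta_t$ is $\phi$-ample by (\ref{path.say}.3). Set $n:=\dim X$. By Serre duality and (\ref{van.say}.1), $H^i\bigl(X,\o_X(B)\bigr)$ is dual to $H^{n-i}\bigl(Z,\phi_*\o_X(K_X-B)\bigr)$. This is 0 for $i\leq k$, since then $n-i>\dim Z$. \qed

\begin{say}[Proof of Proposition~\ref{dlt.prop}]
Use (\ref{mmp.say}.1) to run a $(K_T+\Delta_2)$-MMP over $W$. Its steps have level 0. There is no Mori fibration, since $D$ does not dominate $W$. We get $\pi_1:T_1\to W$ such that $-D$ is $\pi_1$-semiample. By Lemma~\ref{step.lem},
$$
R^i\pi_*\o_T(B)\cong R^i(\pi_1)_*\o_{T_1}(B)\qtq{for}i\leq k.
$$
By (\ref{path.say}.1) with $t=1$, we can apply (\ref{van.say}.2) to $\pi_1$. This proves (\ref{dlt.prop}.1), and it shows that the natural maps
$$
H^i\bigl(W,\pi_*\o_T(B)\bigr)\to H^i\bigl(T_1,\o_{T_1}(B)\bigr)
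$$
are injective. For $i>0$ a class in the image restricts to 0 over every affine open subset of $W$. So (\ref{dlt.prop}.2) is implied by the following.

\medskip
{\it Claim.} If $W$ is projective and $H$ is ample, then there is a dense, affine, open subset $W^\circ\subset W$ with preimage $T^\circ\subset T_1$ such that
$$
H^i\bigl(T_1,\o_{T_1}(B)\bigr)\to H^i\bigl(T^\circ,\o_{T^\circ}(B)\bigr)\qtq{is injective for}i\leq k.
$$

{\it Step 1: finite generation.} Let $\rho:T_1\to W_1$ be the contraction over $W$ given by $-D$. Then $W_1\to W$ is birational and
$$
K_{T_1}+\Delta_t\simq\rho^*H_t\qtq{where}H_t=H_0+tA_1.
$$
Here $H_0$ is the pull-back of $H$, hence big, and $A_1$ is ample over $W$. Fix a rational $0<t_0<1$ such that $H_{t_0}$ is ample.

Let $t$ be $t_0$ or $2$. Apply (\ref{mmp.say}.2) to $H_t$ and $H_3$, and interpolate. We get that $H_s\simq K_{W_1}+\Gamma_s$ for rational $s\in[t,3]$, where $\Gamma_s$ is a klt boundary depending affinely on $s$. Now
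$$
\tfrac stH_t=H_s+\bigl(\tfrac st-1\bigr)H_0.
$$
Take $s$ slightly larger than $t$, and write $H_0$ as the sum of an ample and an effective divisor. We see that positive multiples of $H_{t_0}$ and $H_2$ have the form required in (\ref{mmp.say}.3). Thus the bigraded section ring $R$ of $K_{T_1}+\Delta_{t_0}$ and $K_{T_1}+\Delta_2$, taken in sufficiently divisible degrees, is finitely generated.

A section of a positive multiple of $K_{T_1}+\Delta_s$ is said to have {\it slope} $s$. Let $\Sigma\subset[t_0,2]$ consist of $t_0$, $2$ and the slopes of a finite set of homogeneous generators of $R$.

\medskip
{\it Step 2: the program.} As in \cite{cl}, the set $\Sigma$ controls the walls. Assume that $t\in\Sigma$, $t\leq 1$, and that we have reached a model $X$, by steps of levels $\leq t$, on which $K_X+\Delta_t$ is semiample. We start with $t=t_0$ and $X=T_1$.

Using (\ref{mmp.say}.1), run a $(K_X+\Delta_2)$-MMP over the ample model of $K_X+\Delta_t$. Its steps have level $t$. If it ends with a Mori fibration, then $H^i\bigl(T_1,\o_{T_1}(B)\bigr)=0$ for $i\leq k$ by Lemma~\ref{step.lem}, and the Claim holds. Otherwise we get a model $X'$ on which $K_{X'}+\Delta_{t+\epsilon}$ is semiample for all small rational $\epsilon\geq 0$.

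Let $t'$ be the next element of $\Sigma$. We check that $K_{X'}+\Delta_{t'}$ is semiample. The part of $R$ with slopes $\geq t$ is the same on $X'$ as on $T_1$. A monomial in the generators, of slope $t+\epsilon$, is a product $uv$, where $u$ has slope $\leq t$ and $v$ has slope $\geq t'$. Regrouping the factors, a power of $uv$ is the product of an element of slope $t$ and an element of slope $t'$. So the stable base locus of $K_{X'}+\Delta_{t'}$ is contained in that of $K_{X'}+\Delta_{t+\epsilon}$, which is empty.

If $t'\leq 1$, we repeat the procedure. Since $\Sigma$ is finite, we may assume that we arrive at a model $X$ on which $K_X+\Delta_s$ is semiample for $s\in[t,t']$, where $t\leq 1<t'$.

\medskip
{\it Step 3: the last model.} There is an effective divisor $G\simq K_{T_1}+\Delta_{t'}$. It does not dominate $W$, since it is $\q$-linearly trivial on the generic fiber. Every step of $T_1\dasharrow X$ is $G$-negative, so this map is an open embedding on $T_1\setminus\supp G$.

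Let $g:X\to W^*$ be the ample model of $K_X+\Delta_1$. The divisor $H_1$ is big, being a positive combination of $H_0$ and $H_{t'}$. Hence $W^*$ is birational to $W$, compatibly with $g$ and $\pi_1$. Choose a common dense, affine, open subset $W^\circ$ of $W$ and $W^*$ that is disjoint from $\pi_1(\supp G)$. Then $T^\circ$ is open in $g^{-1}(W^\circ)$ and proper over $W^\circ$, so $T^\circ=g^{-1}(W^\circ)$.

We have $B=K_X+P_1+(m-1)(K_X+\Delta_1)$ and $m\geq 2$. Thus (\ref{van.say}.2) gives that
$$
H^i\bigl(X,\o_X(B)\bigr)=H^0\bigl(W^*,R^ig_*\o_X(B)\bigr)\subset H^i\bigl(T^\circ,\o_{T^\circ}(B)\bigr).
$$
For $i\leq k$, Lemma~\ref{step.lem} identifies the left hand side with $H^i\bigl(T_1,\o_{T_1}(B)\bigr)$. The identification is made of Leray maps, so it commutes with restriction to $T^\circ$. This proves the Claim. \qed
\end{say}

\section{Proof of Theorems \ref{E.thm} and \ref{fam.thm}}\label{sec.proof}

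We may assume that $\Delta$ is a $\q$-divisor. Indeed, take a $\q$-divisor near $\Delta$ in the smallest rational affine subspace containing $\Delta$. This preserves the slc property and ampleness; cf.\ \cite[Sec.11.4]{modbook}. The rational coefficients do not move, the irrational ones stay in $\T_r$, and $\rdown{m\Delta}$ is unchanged.

So let $(X,\Delta)$ be a quasi-projective slc pair with $\coeff\Delta\subset\T_r\cap\q$.

\begin{say}[Strata and sources]\label{strata.say}
Let $(\bar X,\bar D+\bar\Delta)$ be the normalization, with conductor $\bar D$. The {\it strata} of $X$ are the images of the irreducible components and of the lc centers of this pair. For a stratum $W$, let $\partial W$ be the union of the strata strictly contained in it.

(\ref{strata.say}.1) An intersection of strata is a union of strata, and $W\setminus\partial W$ is normal; see \cite[Thm.1.2]{fuj-slc} and \cite[6.3.11]{fuj-book}.

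(\ref{strata.say}.2) The preimage of a stratum in $\bar X$ is a union of strata of $\bar X$. Indeed, $X$ is the quotient of $\bar X$ by the equivalence relation generated by the gluing involution of $\bar D^n$ \cite[Sec.5.1]{sing}. This involution preserves the different, and images and preimages of strata under $\bar D^n\to\bar X$ are unions of strata \cite[4.42]{sing}.

By \cite[Prop.19 and Lem.20]{k-lpg}, applied to $\bar D+\bar\Delta-\epsilon\{m\bar\Delta\}$, there is a small, projective modification $X^c\to\bar X$ such that the transform $\Lambda$ of $\{m\bar\Delta\}$ is $\q$-Cartier and its support is the whole preimage of $\supp\{m\bar\Delta\}$. Fix a $\q$-factorial, crepant, dlt modification $(Y,\Delta_Y)$ of $X^c$.

A {\it source} of $W$ is a stratum $T$ of $(Y,\Delta_Y)$ that is minimal among those with image $W$. It carries a dlt boundary $\Delta_T$, and $K_T+\Delta_T$ is the pull-back of $K_X+\Delta$. By Lemma~\ref{diff.lem}, $\coeff\Delta_T\subset\T_r$. Write $\pi:T\to W$ for the projection, $T\to W'\to W$ for its Stein factorization and $\partial T:=\rdown{\Delta_T}$. By minimality, (\ref{strata.say}.2) and \cite[4.42]{sing}, we have the following.

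(\ref{strata.say}.3) The image of $\partial T$ in $W'$ is exactly the preimage of $\partial W$.
\end{say}

To restrict sections to the strata, we view them as functions.

\begin{say}[Sections as functions]\label{cone.say}
Choose $N$ such that $Nm\Delta$ is a $\z$-divisor and $M:=\omega_X^{[Nm]}(Nm\Delta)$ is a line bundle. Set
$$
\V=\V_X:=\spec_X\textstyle{\bigoplus_{j\geq 0}}\omega_X^{[jm]}\bigl(\rdown{jm\Delta}\bigr).
$$
This is an $S_2$ scheme with a $\Gm$-action, and $\V/\mu_N$ is the total space of $M^{-1}$. So every fiber of $\V\to X$ consists of a fixed point and one other orbit. If $U\to X$ is a morphism from an irreducible variety, then $\V\times_XU$ is irreducible, since its components are $\mu_N$-invariant. We write $\V|_Z$ for the reduced preimage of a closed subset $Z\subset X$.

Call $x\in X$ a {\it Cartier point} if $\omega_X^{[m]}(\rdown{m\Delta})$ has a local section $s$ such that $s^N$ generates $M$ at $x$. Equivalently, the nontrivial orbit over $x$ is free. The Cartier points form an open set, disjoint from $\supp\{m\Delta\}$. A function of degree 1 is 0 over every other point.

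For a union of strata $Z$, let $\cC_Z$ be the sheaf on $Z$ of degree 1 regular functions on the seminormalization of $\V|_Z$. Thus a section of $\cC_Z$ is a degree 1 function on the closed points of $\V|_Z$ that becomes regular on the normalization. Such functions can be pulled back by arbitrary equivariant morphisms of reduced schemes, and
$$
\cC_{Z_1\cup Z_2}=\cC_{Z_1}\times_{\cC_{Z_1\cap Z_2}}\cC_{Z_2}.
\eqno{(\ref{cone.say}.1)}
$$
Over the normal locus of $X$ the scheme $\V$ is normal, and over the general points of the double locus it is a line bundle. Since $\V$ is $S_2$, it is seminormal, hence
$$
\cC_X=\omega_X^{[m]}\bigl(\rdown{m\Delta}\bigr).
\eqno{(\ref{cone.say}.2)}
$$

Let $W$ be a stratum containing a Cartier point, and $s$ a section as above. For a normal variety $U$ dominating $W$, let $\V^U$ be the normalization of $(\V\times_XU)_{\rm red}$ and $\cL_U$ the sheaf of degree 1 regular functions on it. Explicitly,
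$$
\cL_U=\bigl\{hs:\ h\in\cc(U)\mbox{ and $h^Ns^N$ is a regular section of the pull-back of $M$}\bigr\}.
$$
If $T$ is a source of $W$, this shows that $\cL_T$ pushes forward to $\cL_{W'}$. The Poincar\'e residue $s_T$ of $s$ is a rational $m$-canonical form on $T$, and $s^N\mapsto s_T^N$ gives the adjunction isomorphism $\pi^*M\cong\omega_T^{[Nm]}(Nm\Delta_T)$. Therefore
$$
\V^T=\V_T\qtq{and}\cL_T=\omega_T^{[m]}\bigl(\rdown{m\Delta_T}\bigr).
\eqno{(\ref{cone.say}.3)}
$$
Moreover $m\Delta_T$ is a $\z$-divisor over the Cartier points, so $\{m\Delta_T\}$ does not dominate $W$.
\end{say}

\begin{lem}\label{descent.lem}
Let $W$ be a stratum containing a Cartier point, $W^n$ its normalization and $x\in W\setminus\partial W$. Then either $\V^{W^n}\to\V|_W$ is bijective over $x$, or every local section of $\cL_{W^n}$ is 0 over $x$.
\end{lem}

Proof. Assume first that $x\notin\supp\{m\Delta\}$, and shrink $X$ around $x$. The complement $\V^*$ of the zero section is then a $\mu_N$-cover of $X\times\Gm$ that is \'etale in codimension 1. So $\V^*$, with the pull-back of $\Delta$, is slc, and its strata are the preimages of the strata of $X$. By (\ref{strata.say}.1), $\V^*|_W$ is normal over $x$. This gives the first alternative.

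Otherwise choose $\bar x\in\supp\{m\bar\Delta\}$ over $x$. By (\ref{strata.say}.2), $\bar x$ lies on a stratum of $\bar X$ that maps into $W$, hence onto $W$, since $x\notin\partial W$. So there is a source $T$ of $W$ with a point $y$ over $\bar x$, and $y\notin\partial T$. The pull-back of $\Lambda$ to $Y$ contains $y$ but not $T$. Every component of $\rdown{\Delta_Y}$ through $y$ contains $T$. It follows that $y\in\supp\{m\Delta_Y\}$.

Now restrict the $\q$-Cartier divisor $\{m\Delta_Y\}$ along a chain of strata from $Y$ down to $T$, one codimension at a time. If $ma\notin\z$, then $m\bigl(1-\frac{1-a}q\bigr)\notin\z$. So Lemma~\ref{diff.lem} shows that $y\in\supp\{m\Delta_T\}$. By (\ref{cone.say}.3), $\sigma^N$ vanishes at $y$ for every local section $\sigma$ of $\cL_T$. This gives the second alternative. \qed

\begin{lem}\label{restr.lem}
Let $(T,\Delta_T)$ be a $\q$-factorial dlt pair with $\coeff\Delta_T\subset\T_r\cap\q$. Set $\partial T:=\rdown{\Delta_T}$ and $B:=mK_T+\rdown{m\Delta_T}-\partial T$. Then the sequence
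$$
0\to\o_T(B)\to\o_T(B+\partial T)\to\cC_{\partial T}\to 0\qtq{is exact.}
$$
\end{lem}

Proof. Only surjectivity needs proof. The first two sheaves are Cohen--Macaulay by (\ref{van.say}.3), so their quotient is $S_2$ on $\partial T$. Since $\cC_{\partial T}$ is torsion free on $\partial T$, it is enough to check surjectivity at a general point of each divisor $P\subset\partial T$.

If $P$ lies on two components of $\partial T$, then the pair is snc there, $\V_T$ is a line bundle, and the claim is clear. Otherwise the pair is plt there. As in Lemma~\ref{diff.lem}, it is analytically the quotient of
$$
\bigl(\cc^2_{x,y}\times\cc^{n-2}_z,\ (y=0)+a(x=0)\bigr),\qquad 0\leq a<1,
$$
by a group $\mu_q$ that acts faithfully on $x$ and on $y$, and trivially on $z$. On $\partial T$ the divisor $P$ is given by $u:=x^q$, and it has coefficient $1-\frac{1-a}q$ in the different. Set $e:=\rup{m(1-a)/q}$. Then
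$$
x^{qe}\bigl(\tfrac{dx}x\wedge\tfrac{dy}y\wedge dz\bigr)^{\otimes m}
$$
is a section of $\o_T(B+\partial T)$. Its residue is a nonzero constant times $u^e\bigl(\frac{du}u\wedge dz\bigr)^{\otimes m}$. This generates $\omega_{\partial T}^{m}\bigl(\rdown{m\diff}\bigr)$, a sheaf that contains $\cC_{\partial T}$. \qed

\begin{prop}\label{strata.prop}
For every stratum $W$, the restriction $\cC_W\to\cC_{\partial W}$ is surjective. If $(X,\Delta)$ is stable, then its kernel $\cG_W$ satisfies $H^i(X,\cG_W)=0$ for $1\leq i\leq k$.
\end{prop}

Proof. If $W$ has no Cartier points, then both sheaves are 0. Otherwise, let $T$ be a small $\q$-factorialization of a source of $W$; then (\ref{strata.say}.3) and (\ref{cone.say}.3) still hold. Neither $\partial T$ nor $\{m\Delta_T\}$ dominates $W$, so Proposition~\ref{dlt.prop} applies to $T\to W'$. Pushing forward the sequence of Lemma~\ref{restr.lem} gives
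$$
0\to\pi_*\o_T(B)\to\pi_*\cL_T\to\pi_*\cC_{\partial T}\to R^1\pi_*\o_T(B).
$$
The last map is 0, since its source is supported on $\partial W$ and its target is torsion free by (\ref{dlt.prop}.1).

Let $\sigma$ be a local section of $\cC_{\partial W}$. Pull it back to $\partial T$ and lift it to a section $\tilde\sigma$ of $\pi_*\cL_T$. We view $\tilde\sigma$ as a function on $\V^{W'}$. By (\ref{strata.say}.3) and the description of the fibers in Paragraph~\ref{cone.say}, every point of $\V^{W'}$ over $\partial W$ is the image of a point of $\V_T|_{\partial T}$. Hence $\tilde\sigma$ agrees with the pull-back of $\sigma$ at all points over $\partial W$.

Let $\operatorname{tr}\tilde\sigma$ be the trace of $\tilde\sigma$ under the finite morphism of normal varieties $\V^{W'}\to\V^{W^n}$, divided by the degree. It is a section of $\cL_{W^n}$, and its value at a point is a weighted average of the values of $\tilde\sigma$ on the fiber. So it also agrees with the pull-back of $\sigma$ over $\partial W$. Together with Lemma~\ref{descent.lem}, this shows that $\operatorname{tr}\tilde\sigma$ is constant on all fibers of $\V^{W^n}\to\V|_W$. It is therefore a section of $\cC_W$ extending $\sigma$.

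The case $\sigma=0$ shows that $\operatorname{tr}$ maps $\pi_*\o_T(B)$ to $\cG_W$. It is a left inverse of the pull-back map. Thus $\cG_W$ is a direct summand of $\pi_*\o_T(B)$, and the vanishing follows from (\ref{dlt.prop}.2). \qed

\medskip

Given a union of strata $Z$, add the other strata to it one at a time, in order of increasing dimension. Using (\ref{strata.say}.1) and (\ref{cone.say}.1) we obtain the following.

\begin{cor}\label{ext.cor}
For every union of strata $Z$, the restriction
$$
\omega_X^{[m]}\bigl(\rdown{m\Delta}\bigr)\to\cC_Z
$$
is surjective. Its kernel is a successive extension of the sheaves $\cG_W$ for $W\not\subset Z$. \qed
\end{cor}

\begin{say}[Proof of Theorem~\ref{E.thm}]
For $Z=E$, the kernel in Corollary~\ref{ext.cor} is $\omega_X^{[m]}(\rdown{m\Delta}-E)$. By Proposition~\ref{strata.prop}, its cohomology vanishes in degrees $1,\dots,k$. \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{fam.thm}]
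By the theory of hulls, it is enough to prove (1) when $S$ is a smooth curve; see \cite[Chap.9]{modbook} and the proof of \cite[Prop.16]{k-lpg}. Let $X_0$ be a fiber. Then $(X,X_0+\Delta)$ is slc, and we apply the above results to this pair. We work locally, so we may ignore twists by $X_0$. After collecting equal components of $\Delta$, our sheaf is
$$
\cF=\omega_X^{[m]}\bigl(\rdown{m\Delta}-E\bigr)\qtq{for some reduced}E\leq\rdown{\Delta}.
$$
It is flat over $S$, and invertible at the codimension $\leq 1$ points of $X_0$. We need to show that $\cF|_{X_0}$ is $S_2$.

Let $\sigma$ be a section of $\cF|_{X_0}$ defined outside a subset of codimension $\geq 2$. It gives a degree 1 function on $\V|_{X_0}$, defined outside a subset of codimension $\geq 2$, hence a regular function on the normalization. The complete local rings of $\V$ are $S_2$, so their spectra are connected in codimension 1. By Grothendieck's connectedness theorem \cite[XIII.2.1]{sga2}, the same holds for the Cartier divisor $\V|_{X_0}$. So $\sigma$ takes the same value on all branches through a given point, and it is a section of $\cC_{X_0}$.

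This section vanishes over $E\cap X_0$, which has pure codimension 1 in $X_0$. We can thus extend it by 0 to a section of $\cC_{X_0\cup E}$. By Corollary~\ref{ext.cor} it lifts to a section of $\cF$. This proves (1).

The coefficients of the fibers are again in $\T_r$, since only divisors with coefficient $\frac12$ can come together. So (2--3) follow from Theorem~\ref{E.thm} by cohomology and base change. \qed
\end{say}

\section{Examples}\label{sec.exmp}

We begin with a variant of \cite[Exmp.40]{k-lpg}, using the weights from \cite{k-surf}.

\begin{exmp}\label{sylv.exmp}
Let $s_1=2$, $s_{j+1}=s_1\cdots s_j+1$ be Sylvester's sequence and set $s:=s_{k+2}$. For general hyperplanes $H_j\subset\p^k$ put
$$
\Delta_a:=\textstyle{\sum_{j=1}^{k+1}}\bigl(1-\tfrac1{s_j}\bigr)H_j+aH_{k+2}.
$$
Then $K_{\p^k}+\Delta_c\simq 0$ for $c=1-\frac1{s-1}$. Hence $r_k\geq s_{k+2}$.

If $c<a<1-\frac1s$, then $(\p^k,\Delta_a)$ is stable and $\rdown{s\Delta_a}=(s-1)\Delta_c$. So
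$$
\omega_{\p^k}^{[s]}\bigl(\rdown{s\Delta_a}\bigr)\cong\omega_{\p^k},
$$
which has nonzero $H^k$. In particular, $H^1$ can be nonzero with a single non-standard coefficient, anywhere in $(\frac56,\frac67)$. Products with curves of genus 2 give such examples in every dimension $\geq k$.
\end{exmp}

Every failure of $(G_{k,r})$ leads to an example of the same kind.

\begin{say}[End of the proof of Theorem~\ref{main.thm}]
The implication (1) $\Rightarrow$ (2) is contained in Theorem~\ref{E.thm}. Assume now that $r<r_k$. If $r\leq 6$, then Example~\ref{sylv.exmp} on $\p^1$ shows that (2) fails. So let $r\geq 7$, and let $(F,\Gamma)$ violate $(G_{k,r})$, with $d:=\dim F$ as small as possible. Then $2\leq d\leq k$ and $r\geq r_{d-1}$.

We may assume that $(F,\Gamma)$ is $\q$-factorial and dlt. Let $D$ be a component of $\Gamma$ with high coefficient. Since $K_F+\Gamma-\epsilon D\simq-\epsilon D$ is not pseudo-effective, an MMP for it ends with a Mori fibration on which $D$ is relatively ample \cite[Cor.1.3.3]{bchm}. A general fiber again violates $(G_{k,r})$, so the base is a point. We may thus assume instead that $(F,\Gamma)$ is $\q$-factorial and lc, and that $D$ is ample.

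A component of $\rdown{\Gamma}$ would meet $D$ and, by Lemma~\ref{diff.lem}, give a counterexample of dimension $d-1$. Hence $\rdown{\Gamma}=0$. By Lemma~\ref{gap.lem}, with $d-1$ in place of $k$, the pair $(F,\Gamma^{\sharp})$ is lc. So $(F,\Delta:=\Gamma+\epsilon D)$ is a stable pair with $\coeff\Delta\subset\T_r$ for $0<\epsilon\ll 1$.

Choose $m\geq 2$ such that $(m-1)\Gamma$ is a $\z$-divisor and $(m-1)(K_F+\Gamma)\sim 0$. If $\epsilon$ is small enough, then $\rdown{m\Delta}=(m-1)\Gamma$, and
$$
H^d\bigl(F,\omega_F^{[m]}(\rdown{m\Delta})\bigr)\cong H^d(F,\omega_F)\neq 0.
$$
Thus (2) fails. \qed
\end{say}

\end{document}
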